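\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bS}{\mathbf S}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\begin{document}

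\title[Integrality of refined Chern--Simons invariants]
{DAHA and the integrality of refined Chern--Simons invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the refined $SU(N)$ Chern--Simons invariants of Aganagic and Shakirov are Laurent polynomials whose coefficients are cyclotomic integers. This holds for every $N$, every level and every $3$-manifold plumbed along a tree of spheres, and the manifold may contain a colored graph link. All Seifert manifolds over $S^2$ are included. Polynomiality was known for links in $S^3$. Setting $t=q$, we obtain that the $SU(N)$ Witten--Reshetikhin--Turaev invariants of these manifolds are algebraic integers at all levels, prime or not. The proof constructs a ring of integral functions in the refined Verlinde algebra that is stable under the modular group. Its main ingredient is the DAHA at roots of unity.
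\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{\sc Introduction}

Cherednik and Danilenko \cite{CD2} used the double affine Hecke algebra (DAHA) to construct refined invariants of iterated torus links in $S^3$, and proved that they are polynomials. We develop their method so that it survives surgery. The outcome is the polynomiality of the refined $SU(N)$ Chern--Simons invariants of closed $3$-manifolds plumbed along trees.

\subsection{\bf Overview}

\subsubsection{\sf The problem}
Aganagic and Shakirov \cite{AS} deformed $SU(N)$ Chern--Simons theory of level $K$ by putting Macdonald polynomials in place of Schur functions. Their parameters lie on the curve $t^Nq^K=1$, along which $q$ is free. The theory attaches a rational function on this curve to each Seifert manifold, and the same finite state sum makes sense for any plumbing tree.

The terms of this sum have many poles. Each vertex of the tree contributes the inverse of a Macdonald norm and the inverse of a Gauss sum, and each edge contributes a value of a spherical polynomial. On the other hand, the total is interpreted in \cite{AS} as a supersymmetric index. So one asks whether all these denominators cancel. For links in $S^3$ they do. We know of no general result for other manifolds.

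At $t=q$, the question is a case of an older one: are the Witten--Reshetikhin--Turaev (WRT) invariants algebraic integers at \emph{all} roots of unity?

\subsubsection{\sf Main results}
Put $\xi=e^{\pi i/N}$ and parametrize the curve by $q=v^{2N}$, $t^{1/2}=\xi v^{-K}$. Let $M_\Gamma$ be the manifold plumbed along a tree $\Gamma$ of spheres, and let $Z(\Gamma)$ be its refined invariant, normalized to be $1$ for $S^3$. Main Theorem \ref{MAIN} states that
\[
Z(\Gamma)\in\Z[\xi][v^{\pm1}]\qquad\text{for all }N\ge2,\ K\ge1\text{ and all }\Gamma .
\]
The same is true in the presence of a colored graph link. The manifolds $M_\Gamma$ include all Seifert manifolds over $S^2$, and all rational homology spheres that are links of normal surface singularities; see \cite{Ne}. The restriction to spheres cannot be dropped, since poles do occur over a base of genus $2$ (Section \ref{sec:ex}).

The theorem has two further parts. The refined representation of the modular group preserves a lattice over $\Z[\xi][v^{\pm1}]$. Also, the $SU(N)$ WRT invariant of $M_\Gamma$ is an algebraic integer at every level.

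\subsubsection{\sf Our construction}
In \cite{CD2}, one climbs a tree by two operations: taking products of polynomials, and applying an automorphism of the DAHA followed by the projection to the polynomial representation. Poles are excluded locally, one at a time, by means of ideals that are defined through the coinvariant and preserved by the automorphisms. We keep this scheme. We also use Theorem 3.9 of \cite{CD2}, which expresses the evaluation pairing through a product.

Surgery requires one more operation, the multiplication by the Gaussian. When written as a polynomial on the finite spectrum, the Gaussian has poles, so the ring of integral polynomials is too small. We need a larger ring that is still stable under the automorphism $\tau_-$.

Let $\hbar$ be a local coordinate at a root of unity. Modulo $\hbar$, the DAHA has many elements that are central up to a character. We take those whose coinvariant vanishes, divide them by $\hbar$, and apply their products to $1$. A trace argument shows that the result is a ring, and it is $\tau_-$-stable by construction. It contains the Gaussian, because the Gaussian is locally the exponential of an invariant quadratic form divided by $\hbar$. This removes all poles. The integrality of the coefficients is then reduced to classical Gauss sums.

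\subsection{\bf Brief history}

\subsubsection{\sf Refined invariants}
The modular action on Macdonald polynomials at roots of unity is due to Kirillov \cite{Ki} and Cherednik \cite{C1}. It was applied to Seifert manifolds and torus knots in \cite{AS}. Cherednik \cite{C2} lifted the invariants of torus knots to generic $q,t$ and proved their polynomiality; see also \cite{GN}. This was extended to iterated torus knots in \cite{CD1} and to links in \cite{CD2}. The last paper names Seifert manifolds as a direction for the future, but defines no invariants of closed manifolds.

\subsubsection{\sf Integrality at $t=q$}
For roots of unity of prime order and arbitrary $3$-manifolds, integrality was proved by H.~Murakami \cite{Mu} in rank one, by Masbaum and Wenzl \cite{MW} in type $A$, and by L\^e \cite{Le} for all simple Lie algebras. For arbitrary orders it is known for $SU(2)$ and $SO(3)$ \cite{BCL}, and for integral homology spheres \cite{Ha,HL}. As far as we know, it was open for Seifert manifolds with nontrivial homology when $N\ge3$ and $N+K$ is composite. Our argument uses the free parameter $v$. Over $\Z[\xi][v^{\pm1}]$ it suffices to work at primes of height one, which separates the roots of unity from the rational primes.

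\subsubsection{\sf Sources of the method}
Besides \cite{CD2}, several ideas come from elsewhere. The Poisson bracket on the center, given by commutators divided by the deformation parameter, is standard for Cherednik algebras \cite{EG}. So is the use of traces to locate the support of a finite-dimensional module. Invariant functions divided by $\hbar$ generate the equivariant cohomology of the affine Grassmannian \cite{BF}, which suggested our ring. A divided element of the same kind gives the integral bases of \cite{GMW} for $SO(3)$ at prime levels.

\subsubsection{\sf Conclusion}
We settle the polynomiality problem for $SU(N)$ and trees of spheres. We do not construct the homology whose index these invariants should be. The treatment of the Gaussian uses type $A$ in an essential way, and we make no claim for other root systems. At $t=q$, the manifolds that are not plumbed along trees are outside our method.

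\section{\sc Double Hecke algebras}

\subsection{\bf Weights and parameters}
Fix $N\ge2$ and $K\ge1$. For the root system $A_{N-1}$, put
\[
P=\{b\in\mathbb R^N\mid \textstyle\sum b_i=0,\ b_i-b_j\in\Z\},\qquad Q=P\cap\Z^N,\qquad W=\mathbf S_N .
\]
Let $\theta=(1,0,\dots,0,-1)$ and $\rho_i=\frac{N+1}2-i$. The class $|b|=-Nb_i \bmod N$ does not depend on $i$, and it identifies $\Pi=P/Q$ with $\Z/N$. Let $P_+$ be the set of dominant weights, and let $P_K=\{\la\in P_+\mid(\la,\theta)\le K\}$.

Our ground ring and parameters are
\[
\cO=\Z[\xi][v^{\pm1}],\qquad \xi=e^{\pi i/N},\qquad q^{1/(2N)}=v,\qquad t^{1/2}=\xi v^{-K}.
\]
Let $\F$ be the field of fractions of $\cO$. For integers $j\ge 0$ and $0\le i\le N$,
\begin{equation}\label{zeros}
q^jt^i=1\quad\Longleftrightarrow\quad (j,i)=(0,0)\ \text{ or }\ (j,i)=(K,N).
\end{equation}

For an $\cO$-algebra $A$, let $\cV_A=A[X_b,\ b\in P]$. We evaluate such polynomials at points $x=(x_1,\dots,x_N)$ with $\prod x_i=1$, by the rule $X_b(x)=\prod_i x_i^{b_i-b_N}$. All points that we need lie in
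\[
\Omega=\{\,q^bt^r\mid b\in P,\ r\in W\rho\,\}.
\]
The coordinates of $x=q^bt^r$ are
\begin{equation}\label{coord}
x_i=\xi^{2r_i}v^{y_i},\qquad\text{where }\ y=2Nb-2Kr\in\Z^N .
\end{equation}
So $x$ determines $r$ and $y$, and hence $b$. The \emph{Gaussian} is the following $W$-invariant function on $\Omega$:
\begin{equation}\label{gauss}
\ga(x)=q^{(b,b)/2}t^{(b,r)}=\xi^{2(b,r)}\,v^{\frac{(y,y)-4K^2(\rho,\rho)}{4N}}.
\end{equation}
It satisfies
\begin{equation}\label{quasi}
\ga(q^dx)=q^{(d,d)/2}X_d(x)\,\ga(x)\qquad\text{for } d\in P.
\end{equation}
For $\la\in P_+$, put $x_\la=q^\la t^\rho$ and $\ga_\la=\ga(x_\la)$. The points $x_\la$ lie in distinct $W$-orbits.

\subsection{\bf Definition of DAHA}
The facts recalled in the rest of this section are in \cite{C1}; we use the conventions of \cite[Section 1]{CD2}.

The group $\widehat W=W\ltimes P$ acts on $\cV_A$, with $b(X_c)=q^{-(b,c)}X_c$. It permutes the points of $\Omega$ transitively. It is generated by the reflections $s_0,\dots,s_{N-1}$, which generate $W\ltimes Q$, and by the elements $\pi_r$ of length zero, which form a copy of $\Pi$. Put $X_{\alpha_0}=qX_\theta^{-1}$.

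The algebra $\cH_A$ is generated by $\cV_A$, the group $\Pi$, and $T_0,\dots,T_{N-1}$. The $T_i$ satisfy the affine braid relations and $(T_i-t^{1/2})(T_i+t^{-1/2})=0$, and $\Pi$ permutes them as it permutes the $s_i$. For $f\in\cV_A$,
\begin{equation}\label{bern}
\pi_rf=\pi_r(f)\pi_r,\qquad
T_if-s_i(f)T_i=(t^{1/2}-t^{-1/2})\,\frac{s_i(f)-f}{X_{\alpha_i}-1}.
\end{equation}
The $T_i$ and $\pi_r$ generate an affine Hecke algebra, which contains the commuting elements $Y_b$, $b\in P$. The products $X_aT_wY_b$ with $w\in W$ form an $A$-basis of $\cH_A$. In particular, $\cH_A$ is a free left $\cV_A$-module.

The algebra $\cH_A$ is graded by $\Pi^2$, with
\[
\deg X_b=(|b|,0),\qquad \deg\pi_r=(0,r),\qquad \deg T_i=0 .
\]
In the \emph{polynomial representation} $\cV_A$, the $\pi_r$ act as elements of $\widehat W$, and
\begin{equation}\label{DL}
T_i=\frac{t^{1/2}X_{\alpha_i}-t^{-1/2}}{X_{\alpha_i}-1}\,s_i-\frac{t^{1/2}-t^{-1/2}}{X_{\alpha_i}-1}.
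\end{equation}
The $T_i$ and $\pi_r$ preserve the grading of $\cV_A$ by $|b|$.

\subsection{\bf The automorphism $\tau_-$ and the pairing}
The automorphism $\tau_-$ of $\cH_A$ fixes all $T_i$ and $\pi_r$. For a fundamental weight $\omega$, it sends $X_\omega$ to $q^{(\omega,\omega)/2}Y_\omega X_\omega$. It takes homogeneous elements to homogeneous elements. It induces an invertible operator $\tau$ on $\cV_A$:
\begin{equation}\label{tau}
\tau(f)=\tau_-(f)(1),\qquad \tau h\tau^{-1}=\tau_-(h)\ \text{ on }\cV_A\ \text{ for } h\in\cH_A.
\end{equation}

The \emph{coinvariant} of $h\in\cH_A$ is the value of $h(1)$ at $t^{-\rho}$. The \emph{evaluation pairing} is
\[
\{f,g\}=\bigl(f(Y^{-1})g\bigr)(t^{-\rho}).
\]
It is symmetric, and its radical is a submodule. Theorem 3.9 of \cite{CD2} states that
\begin{equation}\label{CD}
\{\tau^{-1}f,\ \tau^{-1}g\}=\bigl(\tau^{-1}(fg)\bigr)(t^{-\rho})\qquad\text{for all polynomials } f,g.
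\end{equation}

\subsection{\bf Macdonald polynomials}
For generic $q,t$, the nonsymmetric Macdonald polynomials $E_b$, $b\in P$, form a homogeneous basis of the polynomial representation. Let $b_+$ be the dominant weight in $Wb$. Then
\begin{equation}\label{E}
f(Y^{-1})E_b=f(q^{b_\#})E_b,\qquad \tau E_b=\ga_{b_+}^{-1}E_b .
\end{equation}
Here $q^{b_\#}=q^bt^r$ for a certain $r\in W\rho$, and this point is $W$-conjugate to $x_{b_+}$. The evaluation formula is
\begin{equation}\label{Eev}
E_b(t^{-\rho})=t^{-(\rho,b_+)}\prod_{(\alpha,j)}\frac{1-q^jt^{(\alpha,\rho)+1}}{1-q^jt^{(\alpha,\rho)}} .
\end{equation}
The product is over all pairs with $\alpha>0$ and $0<j<(b_+,\alpha)$, and some of the pairs with $j=(b_+,\alpha)>0$. There are no pairs of the second kind if $b$ is dominant.

The symmetric Macdonald polynomials $P_\la$, $\la\in P_+$, form a homogeneous basis of the $W$-invariants. For symmetric $f$,
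\begin{gather}
f(Y^{-1})P_\la=f(x_\la)P_\la,\qquad \tau P_\la=\ga_\la^{-1}P_\la,\label{P}\\
P_\la(t^{\rho})=t^{-(\rho,\la)}\prod_{\alpha>0}\ \prod_{j=0}^{(\la,\alpha)-1}\frac{1-q^jt^{(\alpha,\rho)+1}}{1-q^jt^{(\alpha,\rho)}} .\label{Pev}
\end{gather}

The operators $Y_c$ are triangular in the basis of monomials. By \eqref{coord}, the points $q^{b_\#}$ remain distinct over $\F$, and so do the orbits $Wx_\la$. Therefore all $E_b$ and $P_\la$ specialize to $\F$, and the formulas above hold there.

\section{\sc Refined Verlinde algebras}

\subsection{\bf The finite quotient}
Let $\Rad\subset\cV_\F$ be the radical of the evaluation pairing. The \emph{refined Verlinde algebra} is $\fV=\Fun(P_K,\F)$. A symmetric polynomial $f$ defines the element $\la\mapsto f(x_\la)$ of $\fV$.

\begin{proposition}\label{FIN}
(i) The radical is the ideal of a finite set $\Sigma\subset\Omega$, and it is $\tau^{\pm1}$-stable. The set $\Sigma$ is stable under $\Pi$ and under $x\mapsto\xi^2x$. The $W$-orbits that meet $\Sigma$ are those of the $x_\la$ with $\la\in P_K$.

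(ii) For $\la,\nu\in P_K$, the quantity
\[
\varphi_\la(\nu)=\varphi(\la,\nu)=P_\la(x_\nu)/P_\la(t^\rho)
\]
is well defined and symmetric in $\la,\nu$. The $\varphi_\la$ form a basis of $\fV$. The polynomials $P_\la$ with $\la\notin P_K$ vanish in $\fV$.
\end{proposition}

\begin{proof}
We have $\{f,E_b\}=f(q^{b_\#})E_b(t^{-\rho})$. So $\Rad$ is the ideal of the set
\[
\Sigma=\{q^{b_\#}\mid E_b(t^{-\rho})\ne0\}.
\]
By \eqref{zeros} and \eqref{Eev}, $E_b(t^{-\rho})$ vanishes if $(b_+,\theta)>K$, and does not vanish if $b\in P_K$. This describes the orbits. The radical is a submodule, so it is $\Pi$-stable and is spanned by some of the $E_b$. Hence it is $\tau^{\pm1}$-stable and graded. Being graded means that $\Sigma$ is stable under $x\mapsto\xi^2x$.

By \eqref{zeros} and \eqref{Pev}, $P_\la(t^\rho)\neq0$ exactly for $\la\in P_K$. The symmetry of the pairing gives $P_\la(x_\nu)P_\nu(t^\rho)=P_\nu(x_\la)P_\la(t^\rho)$. This proves the symmetry of $\varphi$ and the last claim. Symmetric polynomials map onto $\fV$, so the $\varphi_\la$ span $\fV$. Their number is $\dim\fV$.
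\end{proof}

Thus $V=\cV_\F/\Rad=\Fun(\Sigma,\F)$ is a finite-dimensional $\cH_\F$-module on which $\tau$ acts. The algebra $\fV$ is the image of $\cV_\F^W$ in $V$. It is $\tau$-stable, with $\tau\varphi_\la=\ga_\la^{-1}\varphi_\la$. We write $\ga$ both for the function $\la\mapsto\ga_\la$ and for the multiplication by it.

\subsection{\bf The Fourier transform}
For $\la\in P_K$, the inverse of the norm of $P_\la/P_\la(t^\rho)$ is
\[
\mu_\la=\prod_{\alpha>0}\ \frac{1-q^{(\la,\alpha)}t^{(\rho,\alpha)}}{1-t^{(\rho,\alpha)}}\ \prod_{j=0}^{(\la,\alpha)-1}\frac{1-q^jt^{(\rho,\alpha)+1}}{t-q^{j+1}t^{(\rho,\alpha)}} .
\]
It is invariant under the involution $v\mapsto v^{-1}$, $\xi\mapsto\xi^{-1}$. This involution therefore exchanges the two \emph{Gauss sums}
\[
G_\pm=\sum_{\nu\in P_K}\mu_\nu\ga_\nu^{\pm1}.
\]

We use the following known identity:
\begin{equation}\label{GS}
\sum_{\nu\in P_K}\mu_\nu\,\ga_\nu^{-1}\,\varphi(\la,\nu)=G_-\,\ga_\la\qquad\text{for }\la\in P_K.
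\end{equation}
For an integer $k\ge1$, put $v_k=\exp\frac{\pi i}{N(K+kN)}$, so that $t=q^k$ at $v=v_k$. At these points, \eqref{GS} is a part of the modular relations for the refined $S$- and $T$-matrices \cite{Ki}; see also \cite[Section 3.10]{C1}. Both sides are rational in $v$, so \eqref{GS} holds in $\F$. Since $\mu_0=1$ and the $\varphi_\la$ form a basis, \eqref{GS} implies that $G_-\ne0$.

The \emph{Fourier transform} on $\fV$ is
\[
(\bS f)(\la)=\frac1{G_-}\sum_{\nu\in P_K}\mu_\nu\,\varphi(\la,\nu)f(\nu).
\]
The operators $\bS$ and $\ga$ generate the refined projective action of $SL_2(\Z)$.

\begin{lemma}\label{SLEM}
One has $\bS=\ga\,\tau^{-1}\ga$.
\end{lemma}

\begin{proof}
Let $I(f)=G_-^{-1}\sum_\nu\mu_\nu\ga_\nu^{-1}f(\nu)$. By \eqref{GS}, $I(\varphi_\la)=\ga_\la=(\tau^{-1}\varphi_\la)(0)$. So $I(f)=(\tau^{-1}f)(0)$ for all $f\in\fV$. Now \eqref{CD} and \eqref{P} give
\[
I(f\varphi_\la)=\{\tau^{-1}f,\ \tau^{-1}\varphi_\la\}=\ga_\la\,(\tau^{-1}f)(\la).
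\]
Replace $f$ by $\ga f$.
\end{proof}

\subsection{\bf Plumbed manifolds}
Let $\Gamma$ be a finite tree with vertex set $I$ and with an integer $e_i$ at each vertex. Take an unknot with framing $e_i$ for each vertex, and clasp two unknots when their vertices are adjacent. Surgery on this link gives $M_\Gamma$. Let $n_+,n_-,n_0$ be the numbers of positive, negative and zero eigenvalues of its linking matrix.

A \emph{graph link} in $M_\Gamma$ is a collection of meridians of these unknots. As in \cite{CD2}, we color one component by a spherical polynomial $P_\la/P_\la(t^\rho)$ and the others by the integral forms $J_\kappa$ of Macdonald polynomials. The latter have coefficients in $\Z[q,t]$ \cite[Chapter VI]{Mac}. So the data are a vertex $o$, a weight $\la\in P_K$, and a polynomial $F_i\in\cV_\cO^W$ at each vertex, which is the product of the $J_\kappa$ attached there. We allow arbitrary $F_i\in\cV_\cO^W$. Put
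\begin{equation}\label{Z}
Z(\Gamma;F,\la)=\frac{1}{G_+^{n_+}G_-^{n_-+n_0}}
\sum_{\nu\in P_K^I}\varphi(\la,\nu_o)\prod_{i\in I}\mu_{\nu_i}\ga_{\nu_i}^{e_i}F_i(x_{\nu_i})\prod_{\{i,j\}}\varphi(\nu_i,\nu_j),
\end{equation}
where the last product is over the edges. We write $Z(\Gamma)$ when $\la=0$ and all $F_i=1$.

For star-shaped $\Gamma$, this is the invariant of Seifert manifolds from \cite{AS}, divided by that of $S^3$, up to the usual framing factor.

\subsection{\bf Main theorem}
Let $\cL\subset\fV$ be the smallest $\cO$-subalgebra that contains $\ga^{\pm1}$ and the image of $\cV_\cO^W$, and is stable under $\tau^{\pm1}$.

\begin{maintheorem}\label{MAIN}
Let $N\ge2$ and $K\ge1$ be arbitrary.

(i) {\sf The lattice.} All functions in $\cL$ take their values in $\cO$. Thus $\cL$ is a finitely generated $\cO$-module that spans $\fV$ and is stable under $\bS^{\pm1}$ and $\ga^{\pm1}$. All elements of the group generated by $\bS$ and $\ga$ have characteristic polynomials with coefficients in $\cO$.

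(ii) {\sf Polynomiality.} The ratio $G_+/G_-$ is a unit of $\cO$, and
\[
Z(\Gamma;F,\la)\in\Z[\xi][v^{\pm1}]\qquad\text{for all }\Gamma,\ F,\ \la .
\]

(iii) {\sf Specialization $t=q$.} The $SU(N)$ WRT invariant of $M_\Gamma$ at level $K$, normalized to be $1$ for $S^3$, is an algebraic integer.
\end{maintheorem}

The theorem follows from two local statements. For a domain $A\supset\cO$, call an $A$-subalgebra of $\Fun(P_K,A)$ \emph{admissible} if it contains $\ga^{\pm1}$ and the image of $\cV_A^W$, and is stable under $\tau^{\pm1}$. Here $\tau$ is extended to the field of fractions of $A$.

\begin{theorem}\label{LOCAL}
An admissible algebra exists in each of the following cases.

(a) $A=\C[[\hbar]]$ and $v=\zeta e^{\hbar}$, for any $\zeta\in\C^*$.

(b) $A$ is the valuation ring of the completion of $\overline{\Q}_p(v)$ with respect to the Gauss norm, for any prime $p$ and any embedding $\Q(\xi)\subset\overline\Q_p$.
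\end{theorem}

Parts $(a)$ and $(b)$ are proved in Sections \ref{sec:roots} and \ref{sec:primes}.

\begin{proof}[Proof of Main Theorem \ref{MAIN}]
Every admissible algebra contains $\cL$. By $(a)$, a value of a function in $\cL$ has no poles in $\C^*$, so it lies in $\Q(\xi)[v^{\pm1}]$. By $(b)$, its coefficients are integral at every prime. So it lies in $\cO$. The rest of $(i)$ follows from Lemma \ref{SLEM}, since $\cO$ is Noetherian and integrally closed.

Next, $G_+/G_-=(\bS\ga)(0)\in\cO$. Applying the involution, we get $G_-/G_+\in\cO$. Now root $\Gamma$ at $o$, and define functions $f_i$ from the leaves to the root:
\[
f_i=\ga^{e_i}F_i\prod_{j}\bS f_j,\qquad\text{where $j$ runs over the children of }i .
\]
All $f_i$ lie in $\cL$, and
\[
Z(\Gamma;F,\la)=(G_-/G_+)^{n_+}\,(\bS f_o)(\la)\in\cO .
\]

Finally, let $v=v_1$. Then $t=q$ is a primitive root of unity of order $N+K$. For $\la\in P_K$, the denominators of $\mu_\la$ and $P_\la$, and all factors in \eqref{Pev}, involve only binomials $1-q^jt^i$ with $0<i+j<N+K$. So every term in the sum \eqref{Z} is regular at $v_1$. There $P_\la$ is the Schur function, $\mu_\la$ is the square of the quantum dimension, and $\ga_\la$ is the twist. Also, $\varphi(\la,\nu)$ is the invariant of the Hopf link divided by the two quantum dimensions, and $G_\pm\neq0$. Thus $Z(\Gamma)$ becomes the WRT surgery formula, and $(iii)$ follows from $(ii)$.
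\end{proof}

{\sf Comment.} When $n_0>0$, it is customary to divide by $(G_+G_-)^{n_0/2}$ instead of $G_-^{n_0}$. By $(ii)$, this changes the WRT invariant only by an algebraic unit.

\section{\sc Roots of unity}\label{sec:roots}

In this section $A=\C[[\hbar]]$ and $v=\zeta e^\hbar$. We extend the scalars in $V$ and $\fV$ to $\C((\hbar))$. A bar and the sign $\equiv$ denote the reduction modulo $\hbar$.

Suppose first that $\zeta$ is not a root of unity. By \eqref{coord}, the orbits $Wx_\la$ remain distinct modulo $\hbar$. So $\cV_A^W$ maps onto $\Fun(P_K,A)$, which is therefore admissible. From now on, $\zeta$ is a root of unity.

\subsection{\bf Small elements}
Let $V_A\subset\Fun(\Sigma,A)$ be the image of $\cV_A$. It is an $\cH_A$-stable lattice in $V$. We write $\tr$ for the trace on $V$.

\begin{definition}
A homogeneous element $z\in\cH_A$ is \emph{normal} if there is a character $\ep_z$ of $\Pi^2$ such that
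\[
zh\equiv\ep_z(h)\,hz\qquad\text{for all homogeneous }h\in\cH_A .
\]
Here $\ep_z(h)$ is the value of $\ep_z$ on $\deg h$. A normal element $z$ is \emph{small} if $\tr(z^N)\equiv0$.
\end{definition}

For instance, $\hbar h$ is small for every homogeneous $h$. The automorphisms $\tau_-^{\pm1}$ preserve normality, and by \eqref{tau} they preserve traces. So \emph{they take small elements to small elements}.

\begin{lemma}\label{NORMAL}
(i) Let $g\in\cV_A$ be homogeneous. Suppose that $\bar g$ is fixed by $s_0,\dots,s_{N-1}$ and is an eigenvector of $\Pi$. Then $g$ is a normal element of $\cH_A$.

(ii) Let $z$ be normal and put $g=z(1)$. Then $g$ is normal, and the following conditions are equivalent:
\begin{itemize}
\item $z$ is small;
\item $g$ is small;
\item $g(x)\equiv0$ for all $x\in\Sigma$;
\item $z$ is nilpotent on $V_A/\hbar V_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is immediate from \eqref{bern}.

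For $(ii)$, note that $z(X_b)\equiv\ep_z(X_b)X_b\,g$. So $z$ acts on $\cV_A/\hbar\cV_A$ as $\bar g\sigma$, where $\sigma(X_b)=\ep_z(X_b)X_b$. The operator $\sigma$ commutes with all $T_i$ and $\pi_r$. Hence $\bar g$ commutes with $T_i$, and commutes with $\pi_r$ up to a scalar. The coefficient of $s_i$ in \eqref{DL} is nonzero modulo $\hbar$, so $s_i(\bar g)=\bar g$. Also, $g$ is homogeneous. By $(i)$, it is normal.

The polynomial $\bar g^N$ is $\widehat W$-invariant, so it has the same value $c$ at all the points $\bar x$, $x\in\Sigma$. Since $\sigma^N=1$, the element $z^N$ acts on $V_A/\hbar V_A$ as a nonzero multiple of $\bar g^N$. The only eigenvalue of $\bar g^N$ there is $c$. So each of the four conditions means that $c=0$.
\end{proof}

In particular, a normal element is small exactly when its coinvariant vanishes modulo $\hbar$. If $z$ is small and $h$ is homogeneous, then $zh$ is nilpotent on $V_A/\hbar V_A$, because $\bar z$ and $\bar h$ commute up to a scalar. Thus
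\begin{equation}\label{trzero}
\tr(zh)\equiv0 .
\end{equation}

\begin{lemma}\label{BRACKET}
Let $z\in\cH_A$ and $g\in\cV_A$ be small, with $\bar z\ne0$ and $\bar g\ne0$. Put $\ep=\ep_z(g)$. Then $w=(zg-\ep gz)/\hbar$ is small.
\end{lemma}

\begin{proof}
Since $\cH_A/\hbar\cH_A$ is free over $\cV_A/\hbar\cV_A$, we have $\bar g\bar z\neq0$ and $\bar g^2\ne0$. Therefore
\begin{equation}\label{consist}
\ep_g(z)=\ep^{-1},\qquad \ep_g(g)=1 .
\end{equation}

For homogeneous $h$, put $\delta(h)=(zh-\ep_z(h)hz)/\hbar\in\cH_A$. Then $w=\delta(g)$, and
\[
\delta(hh')=\delta(h)h'+\ep_z(h)\,h\,\delta(h').
\]
Apply $\delta$ to the element $gh-\ep_g(h)hg$ of $\hbar\cH_A$. We get
\[
wh-\ep_z(h)\ep_g(h)\,hw\ \equiv\ \ep_g(h)\,\delta(h)g-\ep\, g\,\delta(h).
\]
The right-hand side is $\equiv0$, because $g\,\delta(h)\equiv\ep_g(z)\ep_g(h)\,\delta(h)g$ and $\ep\,\ep_g(z)=1$. So $w$ is normal.

By \eqref{consist}, $\ep_g(w^{N-1})=\ep^{1-N}=\ep$. Hence $gw^{N-1}-\ep w^{N-1}g=\hbar h'$ for a homogeneous $h'\in\cH_A$. By the cyclicity of the trace,
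\[
\tr(w^N)=\hbar^{-1}\tr\bigl((zg-\ep gz)w^{N-1}\bigr)
=\hbar^{-1}\tr\bigl(z(gw^{N-1}-\ep w^{N-1}g)\bigr)=\tr(zh').
\]
This is $\equiv0$ by \eqref{trzero}.
\end{proof}

\subsection{\bf The invariant ring}
Put
\[
\fg=\{z/\hbar\mid z\in\cH_A\text{ is small}\},\qquad \fg_X=\{g/\hbar\mid g\in\cV_A\text{ is small}\}.
\]
The set $\fg$ contains all homogeneous elements of $\cH_A$. Let $L$ be the $A$-subalgebra of $\cV_A[\hbar^{-1}]$ generated by $\fg_X$. It contains $\cV_A$. By Lemma \ref{NORMAL}, its elements take values in $A$ on $\Sigma$.

\begin{proposition}\label{RING}
The algebra $L$ is stable under $\fg$ and under $\tau^{\pm1}$.
\end{proposition}

\begin{proof}
Let $a=z/\hbar\in\fg$ and $f=g/\hbar\in\fg_X$. We claim that $af-cfa\in\fg$ for a suitable constant $c$. If $\bar z\ne0$ and $\bar g\ne0$, this is Lemma \ref{BRACKET}. Otherwise one of $a,f$ lies in $\cH_A$. Then the normality of the numerator of the other makes $af-cfa$ a homogeneous element of $\cH_A$, for a suitable $c$.

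We now show by induction on $n$ that $a(f_1\cdots f_n)\in L$ for all $a\in\fg$ and $f_i\in\fg_X$. For $n=0$, we have $a(1)\in\fg_X$ by Lemma \ref{NORMAL}. For $n>0$, the claim gives
\[
a(f_1\cdots f_n)=c\,f_1\cdot a(f_2\cdots f_n)+a'(f_2\cdots f_n)\qquad\text{with }a'\in\fg .
\]
Both terms are in $L$ by the induction hypothesis.

Thus $L$ is the $A$-span of all vectors $a_1\cdots a_n(1)$ with $a_i\in\fg$. By \eqref{tau}, $\tau^{\pm1}$ sends such a vector to $\tau_-^{\pm1}(a_1)\cdots\tau_-^{\pm1}(a_n)(1)$, which is of the same form.
\end{proof}

Let $\cR\subset\Fun(\Sigma,A)$ be the image of $L$. It is a $\tau^{\pm1}$-stable subalgebra. It contains $V_A$, so it contains $\hbar^M\Fun(\Sigma,A)$ for some $M$. In particular, it is a finite algebra over the complete ring $A$. This has three standard consequences for $f\in\cR$:
\begin{itemize}
\item for $c\in\C$, the characteristic function of $\{x\mid f(x)\equiv c\}$ is in $\cR$;
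\item if all values of $f$ are units, then $f^{-1}\in\cR$;
\item if all values of $f$ are in $\hbar A$, then $e^f\in\cR$.
\end{itemize}

\subsection{\bf The Gaussian}
It remains to show that $\ga\in\cR$. Let $m$ be the order of $\bar q$, and let $\ell$ be the order of $\bar t^{\,m}$. Since $t^N=q^{-K}$, the number $\ell$ divides $N$.

Fix $a=\bar x$ for some $x\in\Sigma$, and let $\Sigma_a=\{x\in\Sigma\mid\bar x=a\}$. The characteristic function of $\Sigma_a$ is in $\cR$, so we may work in the restriction $\cR_a$ of $\cR$ to $\Sigma_a$. By \eqref{coord}, the coordinates of $x\in\Sigma_a$ are $x_i=a_ie^{\hbar y_i}$.

Divide $\{1,\dots,N\}$ into \emph{blocks}: $i$ and $j$ are in the same block if $a_i^m=a_j^m$. For a block $B$ and a vector $c$, put $c_B=\sum_{i\in B}c_i$.

\begin{lemma}\label{LIN}
The functions $y_B$, for all blocks $B$, and the function $\hbar(y,y)$ belong to $\cR_a$.
\end{lemma}

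\begin{proof}
Consider the ring $\C[X_{mc},\ c\in P]^W$. It is spanned by the orbit sums of the $X_{mc}$. Modulo $\hbar$, these sums are fixed by all $s_i$. They are eigenvectors both for $\Pi$ and for $x\mapsto\xi^2x$.

Let $\mathfrak a$ be the ideal of elements of this ring that vanish at all $\bar x$, $x\in\Sigma$. By Proposition \ref{FIN}, $\mathfrak a$ is stable under both actions, so it is spanned by joint eigenvectors. These are small by Lemma \ref{NORMAL}. Hence $\mathfrak a/\hbar\subset L$.

Now let $\psi$ be any element of the ring with $\psi(a)=0$. Put $\psi'=\prod_c(1-\psi/c)$, where $c$ runs over the nonzero values $\psi(\bar x)$, $x\in\Sigma$. Then $\psi\psi'\in\mathfrak a$, and $\psi'$ is a unit of $\cR_a$. So $\psi/\hbar\in\cR_a$.

Fix a block $B$ and $s\ge1$, and let $u_B$ be the common value of $a_i^m$ on $B$. Choose a polynomial $p(u)$ that agrees with $\bigl(\frac1m\log(u/u_B)\bigr)^s$ to order $M+1$ at $u_B$, and vanishes to order $M+1$ at the other values $a_j^m$. Take $\psi=\sum_ip(x_i^m)$. On $\Sigma_a$,
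\[
\psi/\hbar=\hbar^{s-1}\sum_{i\in B}y_i^s\quad\text{modulo }\hbar^M .
\]
The cases $s=1$ and $s=2$ give the lemma.
\end{proof}

\begin{lemma}\label{CONST}
Let $x,x'\in\Sigma_a$, and suppose that $y_B=y'_B$ for all blocks $B$. Then $\ga(x)\equiv\ga(x')$.
\end{lemma}

\begin{proof}
Write $x=q^bt^r$ and $x'=q^d\,w(x)$, with $d\in P$ and $w\in W$. Then $r'=wr$ and $y'=2Nd+wy$.

{\sf Step 1: $w$ preserves the blocks.} We have $a_i^m/a_j^m=\bar t^{\,m(r_i-r_j)}$. So for each block $B$, the set $\{r_i\mid i\in B\}$ is a full residue class modulo $\ell$ among the numbers $\rho_1,\dots,\rho_N$. The same is true of $\{r'_i\mid i\in B\}$. Hence every block has $N/\ell$ elements, and $r'_B-r_B=cN/\ell$ for an integer $c$ with $|c|<\ell$. Here $c=0$ only if the two classes coincide.

By \eqref{coord},
\[
\xi^{2r_B}\zeta^{y_B}=\prod_{i\in B}a_i=\xi^{2r'_B}\zeta^{y'_B}.
\]
So $N$ divides $r'_B-r_B$, and $c=0$. The entries of $r$ are distinct, so $w(B)=B$. Now $y'_B=y_B$ gives $d_B=0$.

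{\sf Step 2: $d\in Q$.} Fix $i$ and put $n=Nd_i\in\Z$. All entries of $d$ are congruent modulo $\Z$, and $d_B=0$. So $(N/\ell)d_i\in\Z$, that is, $\ell$ divides $n$.

We have $a_i=\zeta^{2n}a_{w^{-1}(i)}$, and $i$ and $w^{-1}(i)$ lie in the same block. So $\zeta^{2mn}=1$. Therefore
\[
1=(\bar t^{\,m})^n=\xi^{2mn}\zeta^{-2Kmn}=\xi^{2mn},
\]
which means that $md_i$ is an integer. Then $\bar q^{\,md_i}=\zeta^{2mn}=1$. As $\bar q$ has order $m$, we get $d_i\in\Z$.

{\sf Step 3.} Since $\bar q$ is a primitive $m$-th root of unity, there is $k\in\Z^N$ such that $a_i\bar q^{-k_i}$ is constant on each block. The equality $a=\bar q^{\,d}w(a)$ now reads $d+wk=k+m\beta$ with $\beta\in\Z^N$. All $\beta_B$ vanish, so $(\beta,\beta)$ is even. By \eqref{quasi}, and because $d_B=0$,
\[
\frac{\ga(x')}{\ga(x)}\equiv\bar q^{\,(d,d)/2+(d,wk)}
=\bar q^{\,\frac{(k+m\beta,\,k+m\beta)-(k,k)}2}
=\bar q^{\,m(k,\beta)+m^2(\beta,\beta)/2}=1 .\qedhere
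\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}(a)]
By \eqref{gauss},
\[
\ga(x)=\overline{\ga(x)}\ \exp\Bigl(\hbar\,\frac{(y,y)-4K^2(\rho,\rho)}{4N}\Bigr).
\]
The exponential is in $\cR_a$ by Lemma \ref{LIN}. The first factor is constant on the joint level sets of the functions $y_B$, by Lemma \ref{CONST}. The characteristic functions of these sets are in $\cR_a$ by Lemma \ref{LIN}. So $\ga\in\cR$, and then $\ga^{-1}\in\cR$. Both $\cR$ and $\fV$ are $\tau^{\pm1}$-stable subalgebras of $V$. Hence $\cR\cap\fV$ is admissible.
\end{proof}

\section{\sc Finite primes}\label{sec:primes}

Let $A$ be as in Theorem \ref{LOCAL}$(b)$. It is a complete valuation ring of rank one, so it is Henselian. The residue of $v$ is transcendental over $\overline{\mathbb F}_p$. We fix an embedding of $\overline\Q$ in $\overline\Q_p$ that extends the given one. We will show that the Gaussian is an integral polynomial times a function of the class $|\la|$, and that functions of the class can be controlled by Gauss sums.

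\subsection{\bf Simple currents}
For $\la\in P_K$, put
\[
J\la=(\la_2,\dots,\la_N,\la_1-K)+\tfrac KN(1,\dots,1)\ \in P_K .
\]
Then $|J\la|=|\la|-K$. Since $t=\xi^2q^{-K/N}$, the point $x_{J\la}$ is $\xi^2$ times a cyclic permutation of $x_\la$.

Let $\chi(\nu)=\xi^{2|\nu|}$. The homogeneity of $P_\nu$ gives $\varphi(\nu,J\la)=\chi(\nu)\varphi(\nu,\la)$. By the symmetry of $\varphi$, this means that $\varphi_{J\la}=\chi\varphi_\la$.

Next, $(J\la,\rho)=(\la,\rho)-N\la_1+K(N-1)/2$, and the vector $y$ is only permuted. So \eqref{gauss} gives
\begin{equation}\label{gJ}
\ga_{J\la}=\xi^{2|\la|+K(N-1)}\ga_\la,\qquad
\ga_{J^s\la}=\vartheta_{|\la|}(s)\,\ga_\la,
\end{equation}
where $\vartheta_z(s)=\xi^{2sz+Ks(N-s)}$ for $z,s\in\Z/N$.

A symmetric polynomial $f$ of degree $z\in\Z/N$ is, in $\fV$, a combination of the $\varphi_\la$ with $|\la|=z$. Therefore
\begin{equation}\label{tauchi}
\tau^{\pm1}(\chi^sf)=\vartheta_z(s)^{\mp1}\,\chi^s\,\tau^{\pm1}(f).
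\end{equation}

\subsection{\bf Gauss sums}
Let $C$ be a finite abelian group. Call a function $\mathsf Q$ on $C$ \emph{quadratic} if its values are roots of unity and
\[
\frac{\mathsf Q(c+c')\,\mathsf Q(0)}{\mathsf Q(c)\,\mathsf Q(c')}
\]
is a bicharacter. Let $C_0$ be the radical of this bicharacter. We use the following classical fact; see, for instance, \cite{Tu}. The sum $\sum_c\mathsf Q(c)$ vanishes unless $\mathsf Q$ is constant on $C_0$, and in that case it is a root of unity times $\sqrt{|C|\,|C_0|}$.

Put $n=N/\gcd(N,K)$. A \emph{Gaussian state} is a function $G$ on $\Z/N$ that is supported on a single coset $z_0+K\Z$, where it has the form
\[
G(z_0+Kw)=n^{-j/2}\sum_{u\in(\Z/n)^j}\mathsf Q(w,u),\qquad w\in\Z/n .
\]
Here $j\ge0$, and $\mathsf Q$ is a quadratic function on $(\Z/n)^{j+1}$. Let $\cG$ be the span of all Gaussian states over the ring of algebraic integers. We regard $G\in\cG$ also as the function $\la\mapsto G(|\la|)$ on $P_K$. Then $\chi^s$ is the character $c\mapsto\xi^{2sc}$ of $\Z/N$.

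\begin{lemma}\label{AB}
The set $\cG$ is a ring with $1$, and the values of its elements are algebraic integers. For each $z$, it is stable under the linear operators $\chi^s\mapsto\vartheta_z(s)^{\pm1}\chi^s$.
\end{lemma}

\begin{proof}
The values are integral by the classical fact. A product of two Gaussian states is a Gaussian state or zero. The characteristic functions of the cosets are Gaussian states with $j=0$, so $1\in\cG$.

The operator $\chi^s\mapsto\vartheta_z(s)\chi^s$ is the convolution with
\[
\mathsf k(c)=\frac1N\sum_{s\in\Z/N}\vartheta_z(s)\,\xi^{2sc}.
\]
The function $\vartheta_z$ is quadratic. Its bicharacter is $\xi^{-2Kss'}$, whose radical has order $N/n$. So $\mathsf k$ is supported on one coset of $K\Z$, and its values there are roots of unity times $n^{-1/2}$. The substitution $s\mapsto s+w$ gives
\[
\mathsf k(c-Kw)=\vartheta_z(w)^{-1}\xi^{-2wc}\,\mathsf k(c).
\]
So $n^{1/2}\mathsf k$ is quadratic on that coset. Hence the convolution with $\mathsf k$ takes a Gaussian state with $j$ summation variables to one with $j+1$. The same argument applies to $\vartheta_z^{-1}$.
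\end{proof}

\subsection{\bf Concluding the proof}
Let $\cP\subset\Fun(P_K,A)$ be the image of $\cV_A^W$. In this subsection, $y=2N\la-2K\rho$ is the vector attached to $x_\la$.

\begin{lemma}\label{FACT}
One has $\ga=UG$, where $U$ is a unit of $\cP$ and $G^{\pm1}\in\cG$.
\end{lemma}

\begin{proof}
Put
\[
U(\la)=v^{\frac{(y,y)-4K^2(\rho,\rho)}{4N}}\ \prod_{i=1}^N\xi^{2\rho_i\lfloor y_i/2N\rfloor}.
\]

The algebra $\cP$ is generated by finitely many integral elements, so it is finite over $A$. Hence it is a product of Henselian local rings. Fix one factor. The coefficients of
\[
\prod_i\bigl(u-(x_\la)_i\bigr)=\prod_i\bigl(u-\xi^{2\rho_i}v^{y_i}\bigr)
\]
belong to it, so the reduction of this polynomial in $u$ is the same for all $\la$ in its support. The residue of $v$ is transcendental. Therefore the multiset $\{y_i\}$ is the same for all these $\la$, and the partial products over $\{i\mid y_i=h\}$, for distinct $h$, have coprime reductions.

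By Hensel's lemma, the coefficients of these partial products belong to our local factor. Their constant terms show that each function
\[
\Delta_h(\la)=\prod_{i:\ y_i=h}\xi^{2\rho_i}
\]
is a unit of it. On this factor, $U$ is a fixed power of $v$ times $\prod_h\Delta_h^{\lfloor h/2N\rfloor}$. So $U$ is a unit of $\cP$.

By \eqref{gauss},
\[
\frac{\ga_\la}{U(\la)}=\exp\Bigl(\frac{2\pi i}N\sum_{j}\rho_j\bigl(\la_j-\lfloor y_j/2N\rfloor\bigr)\Bigr).
\]
The difference $\la_j-\lfloor y_j/2N\rfloor$ is $K\rho_j/N$ plus the fractional part of $y_j/2N$. Also, $y_j$ is congruent to $-2|\la|-2K\rho_j$ modulo $2N$. So $\ga_\la/U(\la)=G(|\la|)$ for a function $G$ on $\Z/N$ whose values are roots of unity.

Passing from $x_\la$ to $x_{J\la}$ permutes the exponents $y_i$ and multiplies each coefficient $\xi^{2\rho_i}$ by $\xi^2$. So
\[
U(J\la)/U(\la)=\xi^{2\sum_i\lfloor y_i/2N\rfloor},
\]
which is constant along each $J$-orbit. Every class in $\Z/N$ is the class of a weight in $P_K$. Comparing with \eqref{gJ}, we find that $G(z-K)/G(z)$ is a constant times $\xi^{2z}$ on each coset of $K\Z$. Thus $G$ and $G^{-1}$ are quadratic on each coset, and they belong to $\cG$.
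\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}(b)]
Take the span of the products $Gf$, where $G\in\cG$ and $f$ is the image of a homogeneous element of $\cV_A^W$. By Lemma \ref{AB}, it is an algebra of $A$-valued functions that contains $\cP$. It contains $\ga^{\pm1}$ by Lemma \ref{FACT}.

Let $f$ have degree $z$. By \eqref{tauchi} and Lemma \ref{AB}, $\tau^{\pm1}(Gf)=G'\,\tau^{\pm1}(f)$ for some $G'\in\cG$. By \eqref{tau} and \eqref{P}, the operators $\tau^{\pm1}$ preserve $\cV_A^W$ and its grading. So this algebra is admissible.
\end{proof}

This completes the proof of Main Theorem \ref{MAIN}.

\section{\sc Examples}\label{sec:ex}

\subsection{\bf The case $N=2$, $K=3$}
Put $w=-v^{-2}$, so that $q=w^{-2}$ and $t=w^3$. We label the weights by $0,1,2,3$. Since $3=J0$ and $1=J2$, the state sum is a product of two factors. The first is a classical Gauss sum over $(\Z/2)^I$, which does not depend on $v$. The second is the sum over the weights $0$ and $2$, for which
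\[
\mu_2=1-w-w^{-1},\qquad \ga_2=w,\qquad \varphi(2,2)=-1/\mu_2 .
\]
The Gauss sum of the second factor is $G_-=(w-1)/w^2$. So each vertex contributes a pole at $w=1$, and each edge can contribute poles at the roots of $1-w+w^2$.

Write a function on $\{0,2\}$ as
\[
f(0)=a+(1-w^{-1})\,b,\qquad f(2)=a .
\]
In these coordinates,
\[
\ga:\ (a,b)\mapsto(wa,\ b-wa),\qquad \bS:\ (a,b)\mapsto(wb,\ -w^2a).
\]
The ring of functions with $f(0)\equiv f(2)$ modulo $1-w$ is thus stable, as the theorem predicts.

\subsection{\bf Two Brieskorn spheres}
Let $\Gamma$ be the star whose center has weight $1$ and whose three leaves have weights $p_1,p_2,p_3$. Put $[p]=(1-w^p)/(1-w)$ and $[p]'=[p-1]+w^p$. Up to a unit, the second factor of $Z(\Gamma)$ is
\[
\frac{[p_1]'\,[p_2]'\,[p_3]'-(1-w+w^2)\,[p_1]\,[p_2]\,[p_3]}{1-w}.
\]
For integral homology spheres, the first factor is a root of unity. Up to units, we obtain
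\begin{align*}
\Sigma(2,3,5):&\qquad Z=1-w^4-w^6,\\
\Sigma(2,3,7):&\qquad Z=1+w+w^2-w^6-w^8 .
\end{align*}
The WRT invariants are the values at the primitive fifth roots of unity $w$, where $t=q$.

\subsection{\bf Higher genus}
For the product of a circle and a closed surface of genus $g$, the refined Verlinde formula of \cite{AS} gives
\[
\sum_{\la\in P_K}\bigl(D^2/\mu_\la\bigr)^{g-1},\qquad\text{where } D^2=\sum_{\la\in P_K}\mu_\la .
\]
For $N=2$, $K=3$ and $g=2$, this is $4(1+\mu_2)^2/\mu_2$. It has poles at the roots of $1-w+w^2$. Since $D$ is regular and nonzero there, the normalization by $S^3$ does not remove them. So Main Theorem \ref{MAIN} does not extend to plumbings with vertices of arbitrary genus.

\end{document}
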